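\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}

\begin{document}

\subjclass[2020]{Primary 42B25. Secondary 46E35, 44A12.}

\title[The local fractional maximal operator in arbitrary domains]{Smoothing by the local fractional maximal operator in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the exponents $1<p\le q<\infty$ for which the local fractional maximal operator satisfies the scale invariant gradient bound from $L^p$ to $L^q$ in every domain. In particular, the operator of order one gains a derivative in $L^p$ for all $p>1$, whatever the boundary. This answers two questions of Ramos, Saari and Weigt.
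\end{abstract}

\keywords{Fractional maximal operator, Sobolev regularity, spherical averages, irregular domains.}

\maketitle

\section{Introduction}

A well known theorem of Kinnunen and Saksman \cite{KS} says that the fractional maximal operator
$$
\mathcal{M}_\alpha f(x)=\sup_{r>0}\frac{r^\alpha}{|B(x,r)|}\int_{B(x,r)}|f(y)|\,dy
$$
gains one derivative. More precisely, if $1<p<n$, $1\le\alpha<n/p$ and $f\in L^p(\R^n)$, then $|\nabla \mathcal{M}_\alpha f|\le C\mathcal{M}_{\alpha-1}f$. Hence $\nabla\mathcal{M}_\alpha f\in L^q(\R^n)$, where
\begin{equation}
\label{scaling}
\alpha=1+\frac np-\frac nq .
\end{equation}

In this note we determine how much of this result survives in an irregular domain. For an open set $\Omega\subsetneq\R^n$, $n\ge2$, we write $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$ and consider the local operator
$$
M_\alpha f(x)=\sup_{0<r<d(x)}\frac{r^\alpha}{|B(x,r)|}\int_{B(x,r)}|f(y)|\,dy,\qquad x\in\Omega .
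$$
The estimate in question is
\begin{equation}
\label{main}
\|\nabla M_\alpha f\|_{L^q(\Omega)}\le C\|f\|_{L^p(\Omega)},
\end{equation}
which is invariant under dilations exactly when \eqref{scaling} holds. The argument of \cite{KS} consists in enlarging the optimal ball, and this cannot be done when that ball touches $\partial\Omega$. At such points the gradient contains an average of $f$ over the sphere $|x-y|=d(x)$.

Heikkinen, Kinnunen, Korvenp\"a\"a and Tuominen \cite{HKKT} bounded this average by the fractional spherical maximal function. They obtained \eqref{main} in every open set for $p>\frac{n}{n-1}$ and $\alpha$ below a threshold imposed by that operator. Ramos, Saari and Weigt \cite{RSW} then observed that the average carries a weight which vanishes at the nearest boundary point. For $\alpha=1$, that is, $q=p$, they proved \eqref{main} in every open set when $p>1+\frac1n$. They reached all $p>1$ when the complement of $\Omega$ is convex, and when $\Omega$ is bounded and satisfies a uniform curvature condition. For $\alpha>1$ and $\Omega$ bounded, they proved a bound from $L^p$ to $W^{1,p}$, which is not scale invariant.

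Two problems were left open in the closing remarks of \cite{RSW}. The first is whether the case $\alpha=1$ holds in all domains for all $p>1$. The second is whether the scale invariant bound holds for $\alpha>1$ and $p\le\frac n{n-1}$. As far as we know, neither has been answered.

Our use of estimates along lines is suggested by a different question. Drelichman and Dur\'an \cite{DD} showed that the Bourgain-Br\'ezis-Mironescu formula \cite{BBM}, which fails in irregular domains, becomes true in every bounded domain if the double integral is restricted to $|x-y|<\tau d(x)$. The reason is that the restricted integral can be estimated along segments, with no reference to the shape of the boundary. We apply a similar truncation to the spherical average, measuring it from the point $y$ on the sphere. An estimate along lines shows that the part where $|x-y|<\tau d(y)$ is bounded on $L^1$ in any domain, with a norm which grows only like $\log\tau$. The remaining part turns out to have a norm on $L^{n+1}$ which decays like a power of $\tau$.

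This leads to a complete answer to both problems:

\begin{theorem}
\label{teo}
Let $n\ge 2$, $1<p\le q<\infty$, and let $\alpha$ be given by \eqref{scaling}. The following statements are equivalent.
\begin{enumerate}
\item[(i)] There is $C=C(n,p,q)$ such that, for every open set $\Omega\subsetneq\R^n$ and every $f\in L^p(\Omega)$, one has $M_\alpha f\in W^{1,q}_{loc}(\Omega)$ and \eqref{main} holds.
\item[(ii)] The same conclusion holds in every bounded domain, with a constant that may depend on the domain.
\item[(iii)] The exponents satisfy
\begin{equation}
\label{range}
\frac1q\ge\frac1{np}\qquad\mbox{and}\qquad \frac1q\ge\frac np-(n-1),
\end{equation}
and the second inequality is strict if $q<2$.
\end{enumerate}
In particular, for all $1<p<\infty$ and every open set $\Omega\subsetneq\R^n$,
\begin{equation}
\label{diag}
\|\nabla M_1f\|_{L^p(\Omega)}\le C(n)\,\frac{p}{p-1}\,\|f\|_{L^p(\Omega)} .
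\end{equation}
\end{theorem}

\begin{remark}
Together with $p\le q$, the inequalities \eqref{range} say that $(\frac1p,\frac1q)$ belongs to the closed triangle with vertices
$$
O=(0,0),\qquad I=(1,1),\qquad Z=\Big(\frac n{n+1},\frac1{n+1}\Big).
$$
This is the region of boundedness of the average over a sphere of fixed radius \cite{L,Str}. Thus, the whole effect of an arbitrary boundary is to remove the part of the side $IZ$ where $q<2$. In terms of $\alpha$, condition (iii) reads
$$
1\le\alpha\le 1+\frac{n-1}{p}\,\min\{1,\,n(p-1)\},
$$
where the upper endpoint is excluded precisely when $p<\frac{2n}{2n-1}$. We do not treat the case $p=1$.
\end{remark}

The proofs in \cite{HKKT,RSW} use the curvature of the sphere, so they do not apply when balls are replaced by cubes. Nevertheless, the estimate along lines also settles the case $\alpha=1$ for cubes. Let $Q(x,r)=x+(-r,r)^n$ and
$$
M^{Q}_\alpha f(x)=\sup_{Q(x,r)\subset\Omega}\frac{r^\alpha}{|Q(x,r)|}\int_{Q(x,r)}|f(y)|\,dy .
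$$

\begin{theorem}
\label{teo-cubes}
Let $n\ge2$ and $1<p<\infty$. For every open set $\Omega\subsetneq\R^n$ and every $f\in L^p(\Omega)$, one has $M_1^Qf\in W^{1,p}_{loc}(\Omega)$ and
$$
\|\nabla M^Q_1f\|_{L^p(\Omega)}\le C(n,p)\|f\|_{L^p(\Omega)}.
$$
\end{theorem}

The main obstacle in Theorem \ref{teo} is that the radius $d(x)$ is merely Lipschitz, so the theory of Radon transforms with smooth phases is not available. What replaces it is the convexity of $|x|^2-d(x)^2$, which bounds the multiplicity of certain changes of variables. The use of an $n$-fold change of variables in Step 2 below follows a method developed by Christ \cite{Ch}, Oberlin \cite{O} and Gressman \cite{G}. Section 2 collects the auxiliary lemmas, and Sections 3 and 4 contain the proofs of the two theorems.

\section{Preliminary results}

Functions on $\Omega$ are extended by zero. The letters $C$ and $c$ denote positive constants which depend at most on $n$, $p$ and $q$. Let $\Omega'$ be the set of points of $\Omega$ where $d$ is differentiable. It is a Borel set of full measure in $\Omega$, and $|\nabla d|=1$ on it. For $x\in\Omega'$ and $\sigma\in\Sph$ we put
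$$
J(x,\sigma)=1+\sigma\cdot\nabla d(x)=\tfrac12|\sigma+\nabla d(x)|^2\in[0,2].
$$
Given a Borel weight $w(x,\sigma)\ge0$ and a Borel function $f:\Omega\to[0,\infty)$, we define
$$
T[w]f(x)=\int_{\Sph}f(x+d(x)\sigma)\,w(x,\sigma)\,d\sigma,\qquad\qquad T=T[J^{1/2}] .
$$
All the bounds for these operators refer to such functions $f$.

The first lemma reduces \eqref{main} to a bound for $T$. It is essentially contained in \cite{RSW}, and we give the short proof.

\begin{lemma}
\label{lema-grad}
Let $\alpha\ge1$ and $0\le f\in C_c^\infty(\Omega)$. Then $M_\alpha f$ is locally Lipschitz in $\Omega$ and, almost everywhere,
$$
|\nabla M_\alpha f|\le|n-\alpha|\,M_{\alpha-1}f+C(n)\,d^{\alpha-1}\,Tf .
$$
\end{lemma}

\begin{proof}
Let $u=M_\alpha f$, $B_1=B(0,1)$ and
$$
A(x,r)=\frac{r^\alpha}{|B_1|}\int_{B_1}f(x+rz)\,dz .
$$
The functions $x\mapsto A(x,td(x))$, $0\le t\le 1$, are locally Lipschitz uniformly in $t$, and $u$ is their supremum. So $u$ is locally Lipschitz. For $r>0$,
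$$
\nabla_xA=\frac{r^{\alpha-1}}{|B_1|}\int_{\Sph}f(x+r\sigma)\,\sigma\,d\sigma,\qquad
\partial_rA=(\alpha-n)\frac Ar+\frac{r^{\alpha-1}}{|B_1|}\int_{\Sph}f(x+r\sigma)\,d\sigma .
$$

Let $x\in\Omega'$ be a point where $u$ is differentiable. If $u(x)=0$, then $x$ is a minimum of $u$ and $\nabla u(x)=0$. Otherwise $u(x)=A(x,r)$ for some $0<r\le d(x)$, and we have $A(x,r)/r\le M_{\alpha-1}f(x)$.

If $r<d(x)$, then $\partial_rA(x,r)=0$ and $u-A(\cdot,r)$ has a local minimum at $x$. Therefore
$$
|\nabla u(x)|=|\nabla_xA(x,r)|\le\frac{r^{\alpha-1}}{|B_1|}\int_{\Sph}f(x+r\sigma)\,d\sigma=(n-\alpha)\frac{A(x,r)}{r}.
$$
If $r=d(x)$, then $u-A(\cdot,d(\cdot))$ has a minimum at $x$, and
$$
\nabla u(x)=(\alpha-n)\frac{A(x,r)}{r}\nabla d(x)+\frac{r^{\alpha-1}}{|B_1|}\int_{\Sph}f(x+r\sigma)\,(\sigma+\nabla d(x))\,d\sigma .
$$
In both cases the claimed bound follows.
\end{proof}

We will use the area formula \cite[Section 3.3]{EG} in the following form. Let $\Psi$ be a locally Lipschitz map from a Riemannian manifold of dimension $k$ to $\R^k$, differentiable on a Borel set $E$. Assume that each point has at most $m$ preimages in $E$ at which the Jacobian does not vanish. Then, for every Borel function $F\ge0$,
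\begin{equation}
\label{area}
\int_E(F\circ\Psi)\,|\operatorname{Jac}\Psi|\le m\int_{\R^k}F .
\end{equation}

The next lemma is the only information on $\Omega$ that we need in order to count preimages. The convexity behind it goes back to Asplund \cite{As}, and it was used for $L^1$ estimates in \cite{RSW}.

\begin{lemma}
\label{lema-two}
Let $y\in\R^n$ and let $\ell$ be a line with direction $v$. There are at most two pairs $(x,\sigma)\in(\ell\cap\Omega')\times\Sph$ such that
$$
y=x+d(x)\sigma\qquad\mbox{and}\qquad(\sigma+\nabla d(x))\cdot v\neq0 .
$$
\end{lemma}

\begin{proof}
The function
$$
g(x)=|x-y|^2-d(x)^2=\sup_{b\notin\Omega}\big(|x-y|^2-|x-b|^2\big)
$$
is convex on $\R^n$, because it is a supremum of affine functions. For a pair as in the statement, $g(x)=0$ and
$$
\nabla g(x)\cdot v=-2d(x)\,(\sigma+\nabla d(x))\cdot v\ne0 .
$$
A convex function of one variable has at most two zeros at which its derivative exists and does not vanish. Finally, $\sigma$ is determined by $x$.
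\end{proof}

We also need Busemann's random simplex inequality \cite{Bu}. The best constant plays no role, and without it there is a quick proof for all measurable sets.

\begin{lemma}
\label{lema-bus}
For every measurable set $E\subset\R^n$,
$$
|E|^{n+1}\le C(n)\int_{E^n}|\det(z_1,\dots,z_n)|\,dz_1\cdots dz_n .
$$
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $E$ is bounded and $|E|>0$. Then $N(v)=\int_E|z\cdot v|\,dz$ is a norm. Both sides of the inequality are invariant under linear maps of determinant one. So, by John's ellipsoid theorem, we may assume that $\lambda|v|\le N(v)\le\sqrt n\,\lambda|v|$ for some $\lambda>0$. Comparing $E$ with the centered ball of the same measure, we get
$$
c|E|^{1+\frac1n}\le\int_E|z|\,dz\le\sum_{i=1}^nN(e_i)\le n^{3/2}\lambda .
$$
On the other hand, if $H$ is a proper subspace and $v$ is a unit vector orthogonal to it, then $\int_E\operatorname{dist}(z,H)\,dz\ge N(v)\ge\lambda$. Since
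$$
|\det(z_1,\dots,z_n)|=\prod_{k=1}^n\operatorname{dist}\big(z_k,\operatorname{span}\{z_1,\dots,z_{k-1}\}\big),
$$
integrating successively in $z_n,\dots,z_1$ shows that the integral in the statement is at least $\lambda^n\ge c|E|^{n+1}$.
\end{proof}

Finally, we record how to interpolate with a change of weight.

\begin{lemma}
\label{lema-int}
Assume that $\|T[w_i]f\|_{q_i}\le C_i\|f\|_{p_i}$ for $i=0,1$, where $1\le p_0,q_0\le\infty$ and $1\le p_1,q_1<\infty$. Let $0<t<1$, $\frac1p=\frac{1-t}{p_0}+\frac t{p_1}$ and $\frac1q=\frac{1-t}{q_0}+\frac t{q_1}$. Then
$$
\|T[w_0^{1-t}w_1^t]f\|_q\le C_0^{1-t}C_1^t\|f\|_p .
$$
\end{lemma}

\begin{proof}
Let $f_i=f^{p/p_i}$, with $f_0=\chi_\Omega$ if $p_0=\infty$. Then $f=f_0^{1-t}f_1^t$, and H\"older's inequality in $\sigma$ gives
$$
T[w_0^{1-t}w_1^t]f\le(T[w_0]f_0)^{1-t}\,(T[w_1]f_1)^t .
$$
The result follows from H\"older's inequality in $x$.
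\end{proof}

\bigskip
\section{Proof of Theorem \ref{teo}}

It is clear that (i) implies (ii). Steps 1 to 4 contain the estimates for $T$, and there all the constants depend only on $n$. In Step 5 we deduce that (iii) implies (i), together with \eqref{diag}. In Steps 6 and 7 we prove that (ii) implies (iii).

\medskip

{\bf STEP 1:} We have
\begin{equation}
\label{L1}
\|T[J]f\|_1\le C\|f\|_1 .
\end{equation}
Moreover, if $B$ is a ball of radius $r$ on which $d\ge r$, then
\begin{equation}
\label{L1loc}
\int_BTf\,dx\le C\|f\|_1 .
\end{equation}

\begin{proof}
Fix $\sigma$. The map $x\mapsto x+d(x)\sigma$ has Jacobian $J(x,\sigma)$. It sends each line parallel to $\sigma$ into itself, and it is nondecreasing along that line because $d$ is $1$-Lipschitz. If two points of $\Omega'$ have the same image, the map is constant on the segment between them, so $J$ vanishes at both. By \eqref{area},
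\begin{equation}
\label{monotone}
\int_\Omega f(x+d(x)\sigma)\,J(x,\sigma)\,dx\le\|f\|_1 ,
\end{equation}
and \eqref{L1} follows by integrating in $\sigma$.

Now fix a unit vector $v$, let $P$ be the orthogonal projection onto $v^\perp$, and consider
$$
\Psi:\Omega\times\Sph\to v^\perp\times\R^n,\qquad\Psi(x,\sigma)=(Px,\,x+d(x)\sigma).
$$
Write $y=x+d(x)\sigma$. The derivatives of $y$ in $\sigma$ span $\sigma^\perp$, with dilation factor $d(x)$. The derivative of $y$ when $x$ moves in the direction $v$ has component $(\sigma+\nabla d)\cdot v$ along $\sigma$. Hence
$$
|\operatorname{Jac}\Psi|=d^{n-1}\,|(\sigma+\nabla d)\cdot v| .
$$
By Lemma \ref{lema-two}, we may use \eqref{area} with $m=2$, which gives
$$
\int_Bd^{n-1}\int_{\Sph}f(x+d\sigma)\,|(\sigma+\nabla d)\cdot v|\,d\sigma\,dx\le2\,|P(B)|\,\|f\|_1=Cr^{n-1}\|f\|_1 .
$$
Since $d\ge r$ on $B$ and $J^{1/2}\le\sum_i|(\sigma+\nabla d)\cdot e_i|$, adding these inequalities for $v=e_1,\dots,e_n$ yields \eqref{L1loc}.
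\end{proof}

\medskip

{\bf STEP 2:} At the vertex $Z$ we have
\begin{equation}
\label{apex}
\int_\Omega d^{\,n(n-1)}\,\big(T[J^{\frac1{n+1}}]f\big)^{n+1}\,dx\le C\|f\|_{\frac{n+1}n}^{n+1}.
\end{equation}

\begin{proof}
Let $F=f^{\frac{n+1}n}$. For $x\in\Omega'$, put
$$
D(x,\sigma_1,\dots,\sigma_n)=\big|\det\big(\sigma_1+\nabla d(x),\dots,\sigma_n+\nabla d(x)\big)\big|
$$
and
$$
G(x)=\int_{(\Sph)^n}\prod_{i=1}^nF(x+d(x)\sigma_i)\;D(x,\sigma_1,\dots,\sigma_n)\,d\sigma_1\cdots d\sigma_n .
$$

We first bound the average by $G$. Fix $x\in\Omega'$ and let $e=\nabla d(x)$. The points $\sigma+e$ form a sphere through the origin. Hence the map $(s,\sigma)\mapsto s(\sigma+e)$ is injective for $s>0$ and $\sigma\ne-e$, and its Jacobian is $s^{n-1}\,\sigma\cdot(\sigma+e)=s^{n-1}J$. Define $\rho(\sigma)\ge0$ by
$$
\rho(\sigma)^{n+1}J(x,\sigma)=F(x+d(x)\sigma),
$$
and let $E=\{s(\sigma+e):\sigma\neq-e,\ 0<s<\rho(\sigma)\}$. Then
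$$
|E|=\frac1n\int_{\Sph}\rho^nJ\,d\sigma=\frac1n\,T[J^{\frac1{n+1}}]f(x)
$$
and
$$
\int_{E^n}|\det(z_1,\dots,z_n)|\,dz_1\cdots dz_n=\frac{G(x)}{(n+1)^n}.
$$
By Lemma \ref{lema-bus},
\begin{equation}
\label{byG}
\big(T[J^{\frac1{n+1}}]f(x)\big)^{n+1}\le CG(x).
\end{equation}

To integrate $G$, consider the map between manifolds of dimension $n^2$ given by
$$
\Psi:\Omega\times(\Sph)^n\to(\R^n)^n,\qquad\Psi(x,\sigma_1,\dots,\sigma_n)=(y_i)_{i=1}^n,\quad y_i=x+d(x)\sigma_i .
$$
A variation $h$ of $x$ changes the component of $y_i$ along $\sigma_i$ by $(\sigma_i+\nabla d)\cdot h$. A variation of $\sigma_i$ moves only $y_i$, orthogonally to $\sigma_i$ and with dilation factor $d$. The differential is therefore block triangular, and
$$
|\operatorname{Jac}\Psi|=d^{\,n(n-1)}D .
$$

Suppose that $(y_1,\dots,y_n)$ has a preimage with $x\in\Omega'$ and $D\neq0$. The vectors $y_i-(x-d\nabla d)=d\,(\sigma_i+\nabla d)$ are linearly independent, so the points $y_i$ are affinely independent. The points equidistant from all of them form a line $\ell$, whose direction $v$ is orthogonal to every $y_i-y_1$. For any preimage we have $x\in\ell$, and the $n$ numbers $(\sigma_i+\nabla d(x))\cdot v$ coincide. If $D\ne0$, their common value is not zero. Thus, by Lemma \ref{lema-two} with $y=y_1$, there are at most two such preimages.

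It follows from \eqref{area} that
$$
\int_\Omega d^{\,n(n-1)}\,G\,dx\le2\|F\|_1^n=2\|f\|_{\frac{n+1}n}^{n+1},
$$
which together with \eqref{byG} proves \eqref{apex}.
\end{proof}

\medskip

{\bf STEP 3:} For an integer $l\ge0$, let $T_l=T[J^{1/2}\chi_l]$, where $\chi_l$ is the characteristic function of the pairs $(x,\sigma)$ for which $y=x+d(x)\sigma$ satisfies
\begin{equation}
\label{trunc}
2^{l-1}d(y)\le|x-y|<2^ld(y).
\end{equation}
Then
\begin{equation}
\label{pieces}
\|T_lf\|_1\le C\|f\|_1\qquad\mbox{and}\qquad\|T_lf\|_{n+1}\le C\,2^{-l\frac{n-1}{n+1}}\|f\|_{n+1}.
\end{equation}

\begin{proof}
For each $k\in\mathbb{Z}$, choose a maximal subset of $\{2^k\le d<2^{k+1}\}$ whose points are at mutual distance at least $2^{k-2}$. Enumerate all the chosen points as $x_j$, and let $r_j$ be the corresponding number $2^k$. The balls $B_j=B(x_j,r_j/4)$ cover $\Omega$, and $\frac34r_j\le d\le\frac94r_j$ on $\overline{B_j}$. Define
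$$
U_j=\bigcup_{x\in\overline{B_j}}\overline{B(x,d(x))},\qquad
E_{j,l}=\{y\in U_j:\ 2^{-l-1}r_j<d(y)<2^{3-l}r_j\}.
$$
The set $U_j$ is compact and lies within distance $\frac52r_j$ of $x_j$. Since $|x-y|=d(x)$ in \eqref{trunc},
\begin{equation}
\label{localize}
T_lf\le T(f\chi_{E_{j,l}})\qquad\mbox{on }B_j .
\end{equation}
For fixed $l$, a point $y\in E_{j,l}$ determines $r_j$ up to four values. By the separation of the centers,
\begin{equation}
\label{overlap}
\sum_j\chi_{E_{j,l}}\le C .
\end{equation}
The first bound in \eqref{pieces} follows from \eqref{localize}, \eqref{L1loc} and \eqref{overlap}.

For the second one, we claim that
\begin{equation}
\label{thin}
|E_{j,l}|\le C\,2^{-l}r_j^n .
\end{equation}
Given $\nu\in\Sph$, let $t^*\in(0,\frac52r_j]$ be the largest $t$ with $x_j+t\nu\in U_j$. Choose $x\in\overline{B_j}$ such that $|x_j+t^*\nu-x|\le d(x)$. If $y=x_j+t\nu$ and $0\le t\le t^*$, the convexity of the norm gives
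$$
d(y)\ge d(x)-|y-x|\ge\Big(1-\frac t{t^*}\Big)\big(d(x)-|x_j-x|\big)\ge\frac{t^*-t}{t^*}\cdot\frac{r_j}2\ge\frac{t^*-t}5 .
$$
So $E_{j,l}$ meets the ray inside the interval $t^*-40\cdot2^{-l}r_j<t\le t^*$, and \eqref{thin} follows by integrating in polar coordinates.

Since $J\le2$, we have $Tf\le\sqrt2\,T[J^{\frac1{n+1}}]f$. Using \eqref{localize}, \eqref{apex}, H\"older's inequality and \eqref{thin}, we obtain
\begin{align*}
\int_{B_j}(T_lf)^{n+1}\,dx&\le Cr_j^{-n(n-1)}\|f\chi_{E_{j,l}}\|_{\frac{n+1}n}^{n+1}\\
&\le Cr_j^{-n(n-1)}|E_{j,l}|^{n-1}\int_{E_{j,l}}f^{n+1}\,dy\\
&\le C\,2^{-l(n-1)}\int_{E_{j,l}}f^{n+1}\,dy .
\end{align*}
It remains to sum over $j$ and apply \eqref{overlap}.
\end{proof}

\medskip

{\bf STEP 4:} For $1<p\le\infty$ and $\frac1p+\frac1{p'}=1$,
\begin{equation}
\label{Tp}
\|Tf\|_p\le Cp'\|f\|_p .
\end{equation}

\begin{proof}
If $y=x+d(x)\sigma\in\Omega$, then $0<d(y)\le2|x-y|$, so \eqref{trunc} holds for exactly one $l\ge0$. Therefore $Tf=\sum_{l\ge0}T_lf$. For $1<p\le n+1$, the bounds \eqref{pieces} and Lemma \ref{lema-int} with $t=\frac{n+1}{np'}$ give
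$$
\|T_lf\|_p\le C\,2^{-l\frac{n-1}{np'}}\|f\|_p ,
$$
and summing the geometric series proves \eqref{Tp}. The case $p=\infty$ is immediate, and the case $n+1<p<\infty$ follows from Lemma \ref{lema-int}.
\end{proof}

\medskip

{\bf STEP 5:} Condition (iii) implies (i), and \eqref{diag} holds.

\begin{proof}
We first check that, under (iii),
\begin{equation}
\label{Tpq}
\|d^{\alpha-1}Tf\|_q\le C\|f\|_p .
\end{equation}
The exponent $\alpha-1=\frac np-\frac nq$ is an affine function of the point $X=(\frac1p,\frac1q)$. It vanishes on $OI$ and equals $\frac{n(n-1)}{n+1}$ at $Z$. Hence \eqref{Tpq} holds at $Z$ by \eqref{apex}, and on $OI\setminus\{I\}$ by \eqref{Tp}.

If $X$ is not on the side $IZ$, it lies on a segment joining $Z$ to a point of $OI\setminus\{I\}$. In this case \eqref{Tpq} follows from Lemma \ref{lema-int}.

If $X$ is in the interior of the side $IZ$, we apply Lemma \ref{lema-int} to \eqref{L1} and \eqref{apex}. In both estimates the power of $J$ is the reciprocal of the target exponent, so we get
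$$
\|d^{\alpha-1}\,T[J^{1/q}]f\|_q\le C\|f\|_p .
$$
Now (iii) says that $q\ge2$. Hence $J^{1/2}\le\sqrt2\,J^{1/q}$, and \eqref{Tpq} follows again.

The operator $M_{\alpha-1}$ is dominated by $\mathcal{M}_{\alpha-1}$. The latter maps $L^p$ to $L^q$, by the maximal theorem if $\alpha=1$ and by the Hardy-Littlewood-Sobolev inequality otherwise \cite[Chapters I and V]{St}. Lemma \ref{lema-grad} and \eqref{Tpq} then give \eqref{main} for $0\le f\in C_c^\infty(\Omega)$.

For a general $f\in L^p(\Omega)$, take $0\le f_k\in C_c^\infty(\Omega)$ converging to $|f|$ in $L^p$. Since
$$
|M_\alpha f_k-M_\alpha f|\le M_\alpha(f_k-|f|)\le d\,M_{\alpha-1}(f_k-|f|),
$$
we have $M_\alpha f_k\to M_\alpha f$ in $L^q_{loc}(\Omega)$. The gradients are bounded in $L^q(\Omega)$ and $1<q<\infty$, so (i) follows by weak compactness. When $q=p$, the norms of both $\mathcal{M}_0$ and $T$ are at most $C(n)p'$, which gives \eqref{diag}.
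\end{proof}

\medskip

For the converse, one bounded domain will serve for all the exponents. Given an integer $N\ge2$ and $1\le k\le N$, let
$$
\nu_k=\Big(\cos\frac kN,\sin\frac kN,0,\dots,0\Big),\qquad b_k=2^{k+1}\nu_k,\qquad R_k=N2^k .
$$
Choose pairwise disjoint balls $D_N\subset B(2e_1,\frac14)\setminus\{2e_1\}$ which shrink to the point $2e_1$. Let $K_N$ be the image of $\{b_1,\dots,b_N\}$ under the dilation and translation that take $B(0,10R_N)$ onto $D_N$. The set $K=\{2e_1\}\cup\bigcup_NK_N$ is compact and countable, so
$$
\Omega=\big(B(0,1)\cup B(\tfrac32e_1,1)\big)\setminus K
$$
is a bounded domain. From now on we assume that \eqref{main} holds in this domain with some constant $C_0$.

\medskip

{\bf STEP 6:} The first inequality in \eqref{range} holds.

\begin{proof}
For small $\varepsilon>0$, let $f$ be the characteristic function of
$$
S=\{y:\ 1-\varepsilon<|y|<1,\ y_1<-|y|/2\},
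$$
so that $\|f\|_p\le C\varepsilon^{1/p}$. If $|x|<\varepsilon/4$, the ball $B(x,1-\frac\varepsilon4)$ is admissible and contains $B(0,1-\frac\varepsilon2)$. Thus $M_\alpha f(x)\ge c\varepsilon$.

Now let $x\in B(20\varepsilon e_2,\frac\varepsilon2)$ with $x_1\le0$. Then $x/|x|\notin\Omega$, and so $d(x)=1-|x|<1-19\varepsilon$. For $y\in S$ we have $|y_2|<\frac{\sqrt3}2|y|$, whence
$$
|x-y|\ge|y|-\frac{x\cdot y}{|y|}>1-\varepsilon-10\sqrt3\,\varepsilon-\frac\varepsilon2>1-19\varepsilon .
$$
Therefore $M_\alpha f(x)=0$.

Both sets of points $x$ lie in $B(0,21\varepsilon)$ and have measure comparable to $\varepsilon^n$. The Poincar\'e inequality in that ball gives $\|\nabla M_\alpha f\|_q\ge c\varepsilon^{n/q}$. Letting $\varepsilon\to0$ in \eqref{main}, we find that $\frac nq\ge\frac1p$.
\end{proof}

\medskip

{\bf STEP 7:} The second inequality in \eqref{range} holds, and it is strict if $q<2$.

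\begin{proof}
Fix $N$. Since \eqref{main} is invariant under translations and dilations, we may change coordinates so that $D_N=B(0,10R_N)$. The only points of this ball outside $\Omega$ are $b_1,\dots,b_N$. Let $\nu_k^\perp=(-\sin\frac kN,\cos\frac kN,0,\dots,0)$ and
$$
F_k=\Big\{2^k\nu_k+t\nu_k^\perp+z:\ \tfrac34R_k\le t\le\tfrac78R_k,\ z\in\{0\}\times\R^{n-2},\ |z|\le R_k\Big\}.
$$
This is a compact piece of the hyperplane $|x|=|x-b_k|$. Its area is comparable to $R_k^{n-1}$, and $\frac34R_k\le|x|\le2R_k$ on it.

We claim that $b_k$ is the only nearest boundary point of every $x\in F_k$. It is enough to check that $|x-b_j|>|x|$, that is, $x\cdot\nu_j<2^j$, for all $j\ne k$. We have
$$
x\cdot\nu_j=2^k\cos\frac{j-k}N+t\sin\frac{j-k}N .
$$
If $j=k+m$ with $m\ge1$, this is at most $2^k(1+\frac78m)<2^{k+m}$. If $j=k-m$, we use that $\sin\theta\ge\frac56\theta$ on $[0,1]$ to bound it by $2^k(1-\frac58m)<2^{k-m}$. This proves the claim. In particular, the sets $F_k$ are disjoint and $d(x)=|x-b_k|$ in a neighborhood of $F_k$.

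For $x\in F_k$ and small $s$, let $x_s=x+s\nu_k$. Then
$$
|x_s|-d(x_s)=\frac{2^{k+2}s}{|x_s|+d(x_s)},\qquad\quad |x_s|+d(x_s)\le5R_k .
$$
Let $\varepsilon>0$ be small, depending on $N$, and take $f\in C_c^\infty(B(0,\varepsilon))$ with $0\le f\le1$ and $f=1$ on $B(0,\varepsilon/2)$. For $s=2N\varepsilon$ we have $|x_s|-d(x_s)>\varepsilon$, so $M_\alpha f(x_s)=0$. For $s=-2N\varepsilon$ we have $|x_s|+\varepsilon<d(x_s)$, so the ball $B(x_s,|x_s|+\varepsilon)$ is admissible and $M_\alpha f(x_s)\ge cR_k^{\alpha-n}\varepsilon^n$.

By Lemma \ref{lema-grad}, $M_\alpha f$ is locally Lipschitz. Hence H\"older's inequality gives, for almost every $x\in F_k$,
$$
\int_{-2N\varepsilon}^{2N\varepsilon}|\nabla M_\alpha f(x_s)|^q\,ds\ge c\,(R_k^{\alpha-n}\varepsilon^n)^q\,(N\varepsilon)^{1-q}.
$$
We integrate over $F_k$ and sum in $k$, noting that the regions of integration are disjoint for small $\varepsilon$. By \eqref{main},
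$$
C_0^q\,\varepsilon^{nq/p}\ge cN^{1-q}\,\varepsilon^{(n-1)q+1}\sum_{k=1}^NR_k^{(\alpha-n)q+n-1}.
$$
Put $\gamma=q\big(\frac1q-\frac np+n-1\big)$. By \eqref{scaling}, the exponent of $R_k$ is $-\gamma$, and the last inequality becomes
$$
C_0^q\ge cN^{1-q}\sum_{k=1}^N\Big(\frac\varepsilon{R_k}\Big)^\gamma .
$$
Letting $\varepsilon\to0$ shows that $\gamma\ge0$, which is the second inequality in \eqref{range}. If $\gamma=0$, we obtain $C_0^q\ge cN^{2-q}$ for every $N$, and therefore $q\ge2$. This finishes the proof of Theorem \ref{teo}.
\end{proof}

\bigskip
\section{Proof of Theorem \ref{teo-cubes}}

By the approximation argument of Step 5, we may assume that $0\le f\in C_c^\infty(\Omega)$. Let $\delta(x)$ be the distance from $x$ to $\R^n\setminus\Omega$ in the maximum norm. Then $Q(x,r)\subset\Omega$ if and only if $r\le\delta(x)$, and $\sum_i|\partial_i\delta|\le1$ almost everywhere.

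Let $A(x,r)$ be $r$ times the average of $f$ over $Q(x,r)$. Let $m_i^\pm(x,r)$ be the average of $f$ over the face of this cube with outer normal $\pm e_i$. Then
$$
\nabla_xA=\frac12\sum_{i,\pm}\pm\, m_i^\pm e_i,\qquad\partial_rA=(1-n)\frac Ar+\frac12\sum_{i,\pm}m_i^\pm .
$$
With these formulas, the proof of Lemma \ref{lema-grad} shows that $M_1^Qf$ is locally Lipschitz and that, almost everywhere,
$$
|\nabla M_1^Qf(x)|\le(n-1)M_0^Qf(x)+\frac12\sum_{i,\pm}|\pm e_i+\nabla\delta(x)|\;m_i^\pm(x,\delta(x)).
$$
The first term is bounded in $L^p$ by the maximal theorem. For the others, observe that
$$
|\pm e_i+\nabla\delta|\le(1\pm\partial_i\delta)+(1-|\partial_i\delta|)\le2(1\pm\partial_i\delta)\le4 .
$$
Moreover, $m_i^\pm(x,\delta(x))\le N_if(x\pm\delta(x)e_i)$, where $N_i$ is the centered maximal operator over cubes in the $n-1$ variables other than $x_i$. The proof of \eqref{monotone} uses only that $d$ is Lipschitz with constant $1$, so it also applies to $\delta$. We conclude that
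\begin{align*}
\int_\Omega|\pm e_i+\nabla\delta|^p\,m_i^\pm(x,\delta(x))^p\,dx&\le C\int_\Omega N_if(x\pm\delta(x)e_i)^p\,(1\pm\partial_i\delta)\,dx\\
&\le C\|N_if\|_{L^p(\R^n)}^p\le C\|f\|_p^p ,
\end{align*}
where the last inequality is the maximal theorem in $\R^{n-1}$ combined with Fubini's theorem. \qed

\end{document}
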